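\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EL}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[A direct proof of universality]{A direct proof of universality for invertible weighted composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An operator is universal if its restrictions to closed invariant subspaces reproduce every operator, up to similarity and a scalar factor. Abadias, Gonz\'alez-Do\~na and Oliva-Maza proved that suitable translates of invertible weighted composition operators with hyperbolic symbol are universal on the Hardy and weighted Bergman spaces. We give a short proof of their theorem, in which the similarity is written down as a single series. The proof uses neither spectral theory nor Caradus' theorem. It also applies to the spaces $H^p$ and $\mathcal A^p_\sigma$ for $1\le p<\infty$.
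\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Universal operators owe much of their interest to the \textit{Invariant Subspace Problem}, whose recent negative solution for Hilbert spaces is explained in \cite{Tao}. They turn questions about the invariant subspaces of all operators into questions about a single one. Let $H$ be a separable complex Hilbert space of infinite dimension, and write $\EL(H)$ for its bounded operators. One calls $U\in\EL(H)$ \textbf{universal} when each $R\in\EL(H)$ admits a scalar $\kappa\neq0$ and an operator $\Phi\in\EL(H)$, bounded below, with
\begin{equation}\label{def}
U\Phi=\kappa\,\Phi R.
\end{equation}
The range of $\Phi$ is then a closed invariant subspace on which $U$ is similar to $\kappa R$.

\medskip

The first example is Rota's \cite{Rota}: for the backward shift on $\ell_2(H)$ and $\|R\|<1$, he solved the intertwining equation by the formula $f\mapsto(f,Rf,R^2f,\dots)$. Most later examples rest instead on the theorem of Caradus \cite{Caradus}, by which every surjection with infinite-dimensional kernel is universal. In this note we go back to Rota's method.

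\subsection{Earlier work on (weighted) composition operators}

Let $\psi$ be a hyperbolic automorphism of the unit disc $\D$, and let $C_\psi f:=f\circ\psi$. Nordgren, Rosenthal and Wintrobe \cite{NRW} deduced from Caradus' theorem that $C_\psi-\lambda I$ is universal on $H^2$ whenever $\lambda$ is interior to the spectrum of $C_\psi$. Cowen and Gallardo-Guti\'errez \cite{CG} found a second proof, which passes through adjoints of Toeplitz operators.

\medskip

Abadias, Gonz\'alez-Do\~na and Oliva-Maza \cite{AGO} extended this result to the operators $uC_\psi f:=u\cdot(f\circ\psi)$ and to weighted Bergman spaces; see Theorem \ref{main} below. They first bound the spectrum of $uC_\psi$ by studying the products $\prod_j u\circ\psi_j$. Applying these bounds on two range spaces whose sum is $H$, they obtain the surjectivity of $uC_\psi-\lambda I$. Analytic continuation and the vector-valued Liouville theorem then show that $\lambda$ is in the spectrum, so that there is one eigenvector. Multiplication by $\psi$-invariant functions yields infinitely many, and Caradus' theorem concludes the argument. Later, Oliva-Maza \cite{OM} determined the spectrum of $uC_\psi$, and studied the kernels and ranges of its translates, by embedding $u$ in a cocycle.

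\medskip

We do not verify either hypothesis of Caradus' theorem. With the fixed points of $\psi$ placed at $\pm1$, we show that
\[
\Phi f=\sum_{n\in\Z}\lambda^{-n}(uC_\psi)^n\Big[\Big(\frac{1-z^2}{2}\Big)^{m}\big((I+\varepsilon R)^{-n}f\big)(z^d)\Big]
\]
solves \eqref{def} for suitable $\varepsilon$, $d$ and $m$. The function $(1-z^2)/2$ does two jobs here. It vanishes at the fixed points, which makes the series converge. Its modulus peaks at $i$, so that near this point the term $n=0$ outweighs all the others, and $\Phi$ is bounded below.

\medskip

Besides Rota's formula, we borrow two ideas. The Poincar\'e-type series $\sum_{n\in\Z}\lambda^{-n}f\circ\psi_n$, with $f$ vanishing at the fixed points, was used to produce eigenfunctions of $C_\psi$ by Chkliar, Matache and Shapiro; see \cite{Chkliar} and \cite[Section 3]{Shapiro}. Conjugation of $uC_\psi$ by powers of $1\mp z$ comes from \cite[Section 2]{AGO}. Our observation about the latter is that a high power gives a strict contraction at once, so that no spectral radius has to be estimated.

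\subsection{The spaces of analytic functions}\label{spaces}

From now on $H$ is either the Hardy space $H^2$ or a weighted Bergman space $\mathcal A^2_\sigma$ with $\sigma>-1$. In both cases
\[
\|f\|^2=\int_{\overline\D}|f|^2\,d\mu .
\]
For $H^2$, the measure $\mu$ is normalized arc length on $\partial\D$, functions are identified with their boundary values, and we put $\gamma:=1/2$. For $\mathcal A^2_\sigma$, we have $d\mu=(1-|z|^2)^\sigma dA$ on $\D$, and we put $\gamma:=(\sigma+2)/2$. Given a Borel set $Q\subseteq\overline\D$, we write $\|f\|_Q:=(\int_Q|f|^2d\mu)^{1/2}$.

\medskip

We need only two classical facts. The mean of $|f|^2$ over the circle $|z|=\rho$ is a nondecreasing function of $\rho$. Also, by a change of variables, $(\phi')^\gamma C_\phi$ is an isometry of $H$ onto itself for each automorphism $\phi$ of $\D$.

\subsection{Notation}

The following conventions agree with those of \cite{AGO}.
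\begin{enumerate}
\item The hyperbolic automorphism $\psi$ has attractive fixed point $a\in\partial\D$ and repulsive fixed point $b\in\partial\D$. Its iterates are $\psi_n$, $n\in\Z$.
\item The weight $u$ is holomorphic on $\D$, and both $u$ and $1/u$ are bounded. This holds exactly when $uC_\psi$ is bounded and invertible on $H$ \cite{Gunatillake,HLNS}.
\item $A^-:=\liminf_{z\to a}|u(z)|$ and $B^+:=\limsup_{z\to b}|u(z)|$, where $z$ ranges over $\D$.
\end{enumerate}

\subsection{Main result}

Our aim is to prove the main theorem of \cite{AGO}.

\begin{theorem}\label{main}
Let $uC_\psi$ be invertible on $H$, with $\psi$ hyperbolic. If $\lambda\in\C$ satisfies
\begin{equation}\label{hyp}
\frac{B^+}{\psi'(b)^\gamma}<|\lambda|<\frac{A^-}{\psi'(a)^\gamma},
\end{equation}
then $uC_\psi-\lambda I$ is universal.
\end{theorem}

\subsection{Summary}

Section \ref{estimates} contains two elementary lemmas, and Section \ref{intertwiner} derives Theorem \ref{main} from them. Section \ref{banach}, which is not needed for that proof, records what the argument gives on Banach spaces.

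\section{Norm estimates}\label{estimates}

Let $\phi$ be an automorphism of $\D$ with $\phi(1)=a$ and $\phi(-1)=b$. The similarity $C_\phi(uC_\psi)C_\phi^{-1}=(u\circ\phi)C_{\phi^{-1}\circ\psi\circ\phi}$ preserves universality and the two bounds in \eqref{hyp}. We therefore assume that $a=1$ and $b=-1$. Then, for some $0<r<1$,
\[
\psi(z)=\frac{z+r}{1+rz},\qquad \psi_n(z)=\frac{z+r_n}{1+r_nz},\qquad r_n:=\tanh(n\operatorname{artanh}r).
\]
Fix $\lambda$ as in \eqref{hyp}, and set
\[
T:=\lambda^{-1}uC_\psi,\qquad g(z):=\frac{1-z^2}{2}.
\]
Note that $|g|\le1$ on $\overline\D$ and $g(i)=1$.

\begin{lemma}\label{decay}
There are $N\in\N$ and $\theta\in(0,1)$ such that, for $f\in H$ and $n\ge0$,
\begin{equation}\label{onesided}
\|T^n((1-z)^Nf)\|\le2^N\theta^n\|f\|,\qquad \|T^{-n}((1+z)^Nf)\|\le2^N\theta^n\|f\|.
\end{equation}
In particular, $\|T^n(g^Nf)\|\le2^N\theta^{|n|}\|f\|$ for every $n\in\Z$.
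\end{lemma}

\begin{proof}
Write $T=wV$, where $V:=(\psi')^\gamma C_\psi$ is an isometry and $w:=u/(\lambda(\psi')^\gamma)$ is bounded. We have
\[
1-\psi(z)=(1-z)h(z),\qquad h(z):=\frac{1-r}{1+rz}.
\]
Hence $T((1-z)^Nf)=(1-z)^N\,wh^NVf$ and, by iteration,
\[
\|T^n((1-z)^Nf)\|=\|(1-z)^N(wh^NV)^nf\|\le2^N\|wh^N\|_\infty^n\|f\|.
\]
By the left inequality in \eqref{hyp}, the supremum of $|w|$ over some neighborhood of $-1$ in $\D$ is less than $1$. Since $|h|<1$ on $\overline\D\setminus\{-1\}$, the powers $h^N$ are bounded by $1$ on that neighborhood and tend to $0$ uniformly off it. So $\|wh^N\|_\infty<1$ for all large $N$, which proves the first estimate.

The second is symmetric. Indeed, $T^{-1}=\widetilde wV^{-1}$ with $\widetilde w:=1/(w\circ\psi^{-1})$ bounded, and $1+\psi^{-1}(z)=(1+z)h(-z)$. The right inequality in \eqref{hyp} says that $\limsup_{z\to1}|\widetilde w(z)|<1$, so $\sup_{z\in\D}|\widetilde w(z)h(-z)^N|<1$ for all large $N$. Fix one $N$ for both estimates, and let $\theta$ be the larger of the two suprema.

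For the last assertion, apply \eqref{onesided} to $((1\pm z)/2)^Nf$.
\end{proof}

The next lemma gives a copy of $H$ whose norm can be read off near the point $i$. For $d\in\N$, put
\[
(E_df)(z):=f(z^d),\qquad Q_d:=\Big\{\rho e^{ix}\,:\,2^{-1/d}\le\rho\le1,\ \Big|x-\frac\pi2\Big|<\frac\pi d\Big\}.
\]
The sets $Q_d$ shrink to $i$ as $d\to\infty$.

\begin{lemma}\label{copy}
For each $d\in\N$ there is $c>0$ such that
\[
c\|f\|\le\|E_df\|_{Q_d}\le\|E_df\|\le\|f\|,\qquad f\in H.
\]
\end{lemma}

\begin{proof}
The mean of $|E_df|^2$ over $|z|=\rho$ equals the mean of $|f|^2$ over $|z|=\rho^d$. As the means are nondecreasing, $\|E_df\|\le\|f\|$.

For the lower bound we substitute $\zeta=z^d$. This maps $Q_d$ bijectively onto the annulus $\Omega:=\{1/2\le|\zeta|\le1\}$ minus a radial segment. In the Hardy case it gives $\|f\|^2=d\,\|E_df\|_{Q_d}^2$. In the Bergman case, the Jacobian is at most $d^2$ and $1\le(1-|\zeta|^2)/(1-|z|^2)\le d$, so
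\[
\frac{\mu(\Omega)}{\mu(\D)}\,\|f\|^2\le\|f\|_\Omega^2\le d^{2+|\sigma|}\,\|E_df\|_{Q_d}^2.
\]
Here the first inequality holds, again, because the means are nondecreasing.
\end{proof}

\section{The intertwining operator}\label{intertwiner}

\begin{proof}[Proof of Theorem \ref{main}]
For $n\ne0$ we have $r\le|r_n|<1$, and therefore
\[
|g(\psi_n(z))|=|g(z)|\,\frac{1-r_n^2}{|1+r_nz|^2}\le\frac{1-r^2}{(1-|\operatorname{Re}z|)^2},\qquad z\in\overline\D\setminus\{\pm1\}.
\]
As $z\to i$, the right-hand side tends to $1-r^2$, whereas $g(z)\to1$. Choose $1-r^2<s<t<1$, and then $d$ so large that
\begin{equation}\label{gap}
|g|\ge t\quad\text{and}\quad|g\circ\psi_n|\le s\qquad\text{on }Q_d,\ \text{for all }n\ne0.
\end{equation}
Let $N,\theta$ be given by Lemma \ref{decay}, and $c$ by Lemma \ref{copy}.

Now let $R\in\EL(H)$. Put $S:=I+\varepsilon R$, with $\varepsilon>0$ so small that $S$ is invertible and $\|S\|,\|S^{-1}\|<1/\theta$. Then
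\begin{equation}\label{K}
K:=2^N\sum_{n\in\Z}\theta^{|n|}\|S^{-n}\|<\infty .
\end{equation}
For $k\in\N$ and $f\in H$, define
\[
\Phi f:=\sum_{n\in\Z}T^n\big(g^{N+k}E_dS^{-n}f\big)=\sum_{n\in\Z}(g\circ\psi_n)^k\;T^n\big(g^{N}E_dS^{-n}f\big).
\]
By the two lemmas, $\sum_n\|T^n(g^NE_dS^{-n}f)\|\le K\|f\|$. So the series converges absolutely, and $\|\Phi\|\le K$. A shift of the index in the first series gives $T\Phi=\Phi S$, that is,
\[
(uC_\psi-\lambda I)\Phi=\lambda\varepsilon\,\Phi R.
\]
Finally, separate the term $n=0$ from the rest of the second series. By \eqref{gap} and Lemma \ref{copy},
\[
\|\Phi f\|\ge\|\Phi f\|_{Q_d}\ge t^{N+k}\|E_df\|_{Q_d}-s^kK\|f\|\ge\big(c\,t^{N+k}-Ks^k\big)\|f\|.
\]
Since $s<t$, the last constant is positive for large $k$. For such $k$, the operator $\Phi$ is bounded below and \eqref{def} holds with $\kappa=\lambda\varepsilon$.
\end{proof}

\begin{remark}
The only property of $S$ needed to construct $\Phi$ is \eqref{K}, so the proof gives more. Let $\beta<\alpha$ be the two bounds in \eqref{hyp}. Then \textit{every $X\in\EL(H)$ with spectrum in $\{\beta<|z|<\alpha\}$ is similar to a restriction of $uC_\psi$}. Indeed, take $\lambda=\sqrt{\alpha\beta}$. Then $\limsup_{z\to-1}|w|=\limsup_{z\to1}|\widetilde w|=\sqrt{\beta/\alpha}$, so the proof of Lemma \ref{decay} allows any $\theta\in(\sqrt{\beta/\alpha},1)$. Both $S:=X/\lambda$ and $S^{-1}$ have spectral radius less than $\sqrt{\alpha/\beta}$. Thus \eqref{K} holds for a suitable $\theta$, and $uC_\psi\Phi=\Phi X$. For earlier models of Rota's type on multiply connected domains, see \cite{Herrero}.
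\end{remark}

\section{The Banach space case}\label{banach}

Let $1\le p<\infty$, and let $\B$ be either $H^p$, with $\gamma:=1/p$, or $\mathcal A^p_\sigma$, with $\gamma:=(\sigma+2)/p$. Universality on $\B$ is defined by \eqref{def} as before; see \cite{Caradus,Lemay} for the general theory.

\begin{theorem}\label{mainp}
Let $uC_\psi$ be invertible on $\B$, with $\psi$ hyperbolic, and let $\lambda$ satisfy \eqref{hyp}. Then $uC_\psi-\lambda I$ is universal on $\B$.
\end{theorem}

\begin{proof}
The two facts in Subsection \ref{spaces} hold for $\B$ with $|f|^p$ in place of $|f|^2$, and no inner product was used above. So Sections \ref{estimates} and \ref{intertwiner} apply once the squares of $|f|$, of $|E_df|$ and of their norms are replaced by $p$-th powers in the proof of Lemma \ref{copy}.
\end{proof}

With this conclusion in view, it is asked in \cite[Section 5]{AGO} whether $\ker(uC_\psi-\lambda I)$ is complemented and contains a copy of $\B$. An affirmative answer now takes a few lines. The right inverse below combines the polynomial splitting of \cite[Section 2]{AGO} with a series familiar from shadowing in hyperbolic dynamics. We claim no priority for the statements of this section, which may overlap with results of \cite{Lemay,OM}.

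\begin{corollary}
Under the hypotheses of Theorem \ref{mainp}, the operator $uC_\psi-\lambda I$ has a bounded right inverse. Its kernel is complemented and contains a subspace isomorphic to $\B$.
\end{corollary}

\begin{proof}
We keep the normalization and notation of Section \ref{estimates}. For $R=0$, the operator $\Phi$ embeds $\B$ isomorphically into $\ker(I-T)$. Next, take polynomials $P_1,P_2$ with $(1-z)^NP_1+(1+z)^NP_2=1$. By \eqref{onesided},
\[
Lf:=\sum_{n\ge0}T^n\big((1-z)^NP_1f\big)-\sum_{n\ge1}T^{-n}\big((1+z)^NP_2f\big)
\]
defines a bounded operator on $\B$. Both sums telescope when $I-T$ is applied, giving $(I-T)L=I$. Consequently $I-L(I-T)$ is a bounded projection onto $\ker(I-T)$. Since $uC_\psi-\lambda I=-\lambda(I-T)$, the proof is complete.
\end{proof}

\end{document}
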